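\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}{\operatorname{av}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\spr}{\operatorname{spr}}

\begin{document}

\title[Fractal interpolation surfaces]{Hausdorff dimension of fractal interpolation surfaces over arbitrary triangulations}
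\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fractal interpolation surfaces of Massopust and of Geronimo and Hardin. For the wedding cake surfaces considered by B\'ar\'any and Verma, we prove that the Hausdorff dimension equals the affinity dimension for all non-zero data and all non-zero scaling parameters. The parameters may vary from triangle to triangle and may have either sign. This follows from a theorem on arbitrary triangulations, whose maps need not be similarities: the two dimensions agree if the linear parts preserve no non-vertical plane and the planar parts are conformal or strongly irreducible. Examples show that neither hypothesis can be omitted. The box dimension of a Massopust surface with non-zero data, on the other hand, always equals the affinity dimension.
\end{abstract}
\maketitle

\section{Introduction and Statements}

\subsection{Historical background}
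A finite family $\{W_i\}$ of invertible affine contractions of $\R^d$ is a \texttt{self-affine iterated function system (IFS)}. Its \texttt{attractor} is the unique non-empty compact set with $K=\bigcup_iW_i(K)$. Falconer \cite{Fa} bounded the Hausdorff and box dimensions of $K$ by the affinity dimension. Under the strong open set condition, strong irreducibility and proximality, the bound is attained in the plane by B\'ar\'any, Hochman and Rapaport \cite{BHR} and in $\R^3$ by Rapaport \cite{Ra}. Li, Pan and Zhang \cite{LPZ} recently treated Zariski dense linear parts in every dimension.

Barnsley \cite{Ba} used self-affine systems to interpolate data on an interval; see \cite{BRS} for the Hausdorff dimension of the resulting graphs. Massopust \cite{Mas} and Geronimo and Hardin \cite{GH} constructed \texttt{fractal interpolation surfaces (FISs)} over triangles, and computed their box dimension for uniform triangulations. The linear parts of these systems preserve the vertical line, so they are never irreducible.

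B\'ar\'any and Verma \cite{BV} began the study of the Hausdorff dimension of FISs. For Massopust's surfaces over the uniform triangulation of order $N$, and under a condition on the data, they determined it for almost every vector of scaling parameters in a data-dependent part of $(1/N,1)^{N^2}$. For $N=3$ they also covered an explicit part of $(2/3,1)^9$. For the four-map Geronimo--Hardin surface they treated $s\in[(1+\sqrt5)/4,1)$, and all $s\in(1/2,1)$ outside a set of dimension zero. Ma\l ysz \cite{Mal} removed the exceptional parameters in both models when all maps have a common scaling parameter. In Massopust's model he also allowed a Lipschitz scaling function of the horizontal level.

In this paper the scaling parameters are independent and unrestricted, and the triangulation need not be uniform.

\subsection{Self-affine sets over a triangulation}
Let $\Delta\subset\R^2$ be a triangle with vertices $q_1,q_2,q_3$, and let $\{\Delta_i\}$ be a finite triangulation of $\Delta$. Let $U_i(x)=B_ix+b_i$ be an affine map of $\Delta$ onto $\Delta_i$. We always assume that the $U_i$ are contractions in some common norm. Consider the maps
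\begin{equation}\label{eq:W}
W_i(x,z)=(U_i(x),\,a_ix+s_iz+c_i),\qquad A_i=\begin{pmatrix}B_i&0\\a_i&s_i\end{pmatrix},
\end{equation}
where $a_i$ is a row vector and $0<|s_i|<1$. They are contractions in a suitable norm on $\R^3$. Denote the attractor by $K$. For a word $w=i_1\dots i_n$ write $B_w=B_{i_1}\cdots B_{i_n}$, and similarly $s_w,A_w,U_w,W_w$. With $\alpha_1\ge\alpha_2$ denoting singular values, the affinity dimension is (see Lemma~\ref{lem:aff})
\begin{equation}\label{eq:t0}
t_0=\inf\Big\{r\in(2,3]:\sum_w\varphi^r(w)<\infty\Big\},\quad \varphi^r(w)=|s_w|\,\alpha_1(B_w)\,\alpha_2(B_w)^{r-2}.
\end{equation}
We use two hypotheses.
\begin{itemize}
\item[(H1)] The $A_i$ have no common invariant non-vertical plane. That is, no row vector $\theta$ satisfies $\theta B_i+a_i=s_i\theta$ for all $i$.
\item[(H2)] The $B_i$ are \texttt{conformal} (similarities for a common inner product) or \texttt{strongly irreducible} (they preserve no finite union of lines).
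\end{itemize}

\begin{theorem}\label{thm:main}
If {\rm(H1)} and {\rm(H2)} hold, then $\dim_HK=\dim_BK=t_0$.
\end{theorem}

\subsection{Massopust's fractal interpolation surfaces}
Prescribe data at the vertices of the triangulation, equal to zero on $\partial\Delta$. Let $g$ be their piecewise affine interpolation, and take $a_ix+c_i=g(U_i(x))$ in \eqref{eq:W}. Then $K$ is the graph $G(f)$ of the continuous function $f$ which vanishes on $\partial\Delta$ and satisfies
\begin{equation}\label{eq:f}
f\circ U_i=g\circ U_i+s_if\quad\text{for all }i.
\end{equation}
For the surfaces of \cite{BV} no exceptional case remains.

\begin{theorem}\label{thm:uniform}
Let $\Delta$ be equilateral with a horizontal side, and divide it into $N^2$ congruent equilateral triangles, $N\ge3$. Suppose that each $B_i$ has the form $\frac1N\diag(\pm1,\pm1)$, as in \cite{BV}. Then for every $g\not\equiv0$ and all $s_1,\dots,s_{N^2}\in(-1,1)\setminus\{0\}$,
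\[
\dim_HG(f)=\dim_BG(f)=\max\Big\{2,\ 1+\frac{\log\sum_i|s_i|}{\log N}\Big\}.
\]
\end{theorem}

This contains \cite[Theorems 1.1 and 1.3]{BV} and the formula of \cite[Theorem A(b)]{Mal}. Zero parameters must be excluded; see Remark~\ref{rem:zero}. For general triangulations we have the following.

\begin{theorem}\label{thm:general}
Fix any triangulation, maps $U_i$ and data $g\not\equiv0$. Then $\dim_BG(f)=t_0$ for all parameters $0<|s_i|<1$. If {\rm(H2)} holds, then also $\dim_HG(f)=t_0$ for all vectors $(s_i)$ outside a set of Hausdorff dimension at most $2$.
\end{theorem}

It is natural to hope that $\dim_HG(f)=t_0$ for every Massopust surface with $g\not\equiv0$. This is false, and both hypotheses of Theorem~\ref{thm:main} are needed.

\begin{theorem}\label{thm:sharp}
For every $\eps>0$ there are two Massopust surfaces with $g\not\equiv0$, one satisfying {\rm(H1)} and one satisfying {\rm(H2)}, for which
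\[
\dim_HG(f)\le2+\eps\quad\text{and}\quad\dim_BG(f)=t_0\ge9/4.
\]
\end{theorem}

\subsection{Geronimo--Hardin FISs}
Suppose that the vertices of the triangulation are coloured by $1,2,3$ so that every triangle has all three colours. Let $U_i(q_j)$ be the vertex of $\Delta_i$ of colour $j$. Prescribe an arbitrary value $z_p$ at each vertex $p$, take $s_i=s$ for all $i$, and determine $a_i,c_i$ from $W_i(q_j,z_{q_j})=(U_i(q_j),z_{U_i(q_j)})$. By \cite{GH}, $K$ is the graph of a continuous interpolating function $f$.

\begin{theorem}\label{thm:GH}
Suppose that {\rm(H2)} holds and that the points $(p,z_p)$ are not coplanar. Then $\dim_HG(f)=\dim_BG(f)=t_0$ for every $0<|s|<1$. For the uniform triangulation of any order $N\ge2$, this number is $\max\{2,3+\log|s|/\log N\}$.
\end{theorem}

The uniform triangulation of order $2$ is the case settled in \cite[Theorem A(c)]{Mal}.

\subsection{The method}
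The approach of \cite{BV} needs a Furstenberg measure of large dimension. Here we show directly that the projection along the most contracted directions has full entropy. The plan, which combines the Ledrappier--Young formula with entropy growth, is that of Hochman \cite{Ho} and of \cite{BHR,HR,Ra}. The use of dominated subsystems follows Morris and Shmerkin \cite{MS}. Lemma~\ref{lem:slope} and the frames of Lemma~\ref{lem:frame} are modelled on Hochman and Rapaport \cite{HR}. In place of an inverse theorem we use two-point laws and randomly shifted grids, as in Varj\'u \cite{Va}. The comparison of information with total variation is used in the same spirit, on the line, in \cite{OA}.

The proof splits into the three cases of Proposition~\ref{prop:sub}. The general theorem of \cite{LPZ} allows some reducible systems, but requires simple Lyapunov spectrum and non-concentration of the Oseledets subspaces. Our Case II appears to be within its scope, although we do not use it. Case I has a double exponent, and in Case III the middle Oseledets line is constant, so it applies to neither.

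\section{Preliminaries}

Logarithms are in base $2$. The letters $C,c$ denote positive constants, which may change from line to line. We write $\cN_\delta(E)$ for the least number of balls of radius $\delta$ that cover $E$.

\subsection{Affinity dimension}
For $2\le r\le3$, the singular value function of an invertible $3\times3$ matrix is $\Phi^r(A)=|\det A|\,\|A^{-1}\|^{3-r}$. The \texttt{affinity dimension} $t_0$ is the critical exponent of $\sum_w\Phi^r(A_w)$. The set $K$ projects onto $\Delta$, and $\sum_i|\det B_i|=1$. Together with \cite{Fa}, this gives
\begin{equation}\label{eq:upper}
2\le\dim_HK\le\overline{\dim}_BK\le t_0<3.
\end{equation}
A \texttt{cut set} is a finite set of non-empty words containing exactly one prefix of each infinite word.

\begin{lemma}\label{lem:aff}
Formula \eqref{eq:t0} holds. If $2<r<t_0$, then the sum of $\varphi^r$ over any cut set is at least $1$, and $\sum_{|w|=n}\varphi^r(w)$ grows exponentially.
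\end{lemma}

\begin{proof}
Inverting the block triangular product gives
\[
\|B_w^{-1}\|\le\|A_w^{-1}\|\le C\sum_{w=uv}\|B_u^{-1}\|\,|s_v|^{-1}.
\]
Since $\varphi^r(w)=|s_w\det B_w|\,\|B_w^{-1}\|^{3-r}$, we get
\[
\varphi^r(w)\le\Phi^r(A_w)\le C\sum_{w=uv}\varphi^r(u)\,|\det B_v|\,|s_v|^{r-2}.
\]
For $r>2$ we have $\sum_i|\det B_i||s_i|^{r-2}<1$, and \eqref{eq:t0} follows. The function $\varphi^r$ is submultiplicative, so a cut set with sum less than $1$ would make $\sum_w\varphi^r(w)$ finite. For the last claim, apply this to some $r'\in(r,t_0)$ and use the exponential decay of $\alpha_2(B_w)$.
\end{proof}

\subsection{Symbolic space and entropy}
Let $\A$ be a finite alphabet and $h=\log\#\A$. Give $\A^{\Z}$ the uniform Bernoulli measure $\PP$ and the left shift $\sigma$. Write $\omega_1^k=\omega_1\dots\omega_k$, and let $\F_k$ be generated by the letters $\omega_j$, $j\le k$. We call $(\omega_j)_{j\le0}$ the \texttt{past}. Conditional probabilities given $\F_k$ are computed by integrating over the later letters. For an IFS $\{W_i\}_{i\in\A}$ put
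\[
X=\lim_{k\to\infty}W_{\omega_1^k}(0),\qquad X_k=X\circ\sigma^k.
\]

We write $H(\cdot|\cdot)$ and $I(\cdot\,;\cdot|\cdot)$ for conditional entropy and mutual information. Suppose that a fair bit selects one of two laws at total variation distance $t\in[0,1]$, and let $\iota$ be the mutual information between the bit and a sample. Then
\begin{equation}\label{eq:JS}
t^2/2\le\iota\le t.
\end{equation}
The first bound is Pinsker's inequality. The second holds because the two laws have a common part of mass $1-t$.

\begin{lemma}\label{lem:fano}
Let $Y$ be a bounded random vector and $\eps>0$. There is $\delta>0$ with the following property. If $\cH\supset\F_0$ and some $\cH$-measurable vector is within $\delta$ of $Y$, then $H(\omega_1|\cH)\le H(\omega_1|\F_0,Y)+\eps$.
\end{lemma}

\begin{proof}
By martingale convergence there is a grid $\mathcal Q$, with boundaries null for the law of $Y$, such that $H(\omega_1|\F_0,\mathcal Q(Y))\le H(\omega_1|\F_0,Y)+\eps/2$. For small $\delta$, the approximating vector lies in the cell $\mathcal Q(Y)$ with probability close to $1$. Fano's inequality then gives $H(\mathcal Q(Y)|\cH)\le\eps/2$.
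\end{proof}

\subsection{Two known theorems}
The first is the Ledrappier--Young formula of Feng \cite[Theorem 1.3]{Fe}; see also \cite{BK}.

\begin{theorem}\label{thm:LY}
Let $\{W_i\}_{i\in\A}$ be a self-affine IFS on $\R^3$ with linear parts $A_i$. Let $0<\ell_1<\dots<\ell_p$ and the $\F_0$-measurable flag $\R^3=V_0\supset\dots\supset V_p=\{0\}$ be given by
\[
-\tfrac1n\log|A_{\omega_{-n}}\cdots A_{\omega_0}v|\to\ell_j\quad\text{for }v\in V_{j-1}\setminus V_j.
\]
Put $h_j=H(\omega_1|\F_0,X+V_j)$. Then the law of $X$ has Hausdorff dimension $\sum_{j=1}^p(h_{j-1}-h_j)/\ell_j$.
\end{theorem}

The second is the central limit theorem for matrix products \cite[Theorem 1.1]{BQ}.

\begin{theorem}\label{thm:CLT}
Suppose that $\{B_i\}_{i\in\A}\subset GL_2(\R)$ is strongly irreducible and generates a semigroup which is unbounded in $PGL_2(\R)$. Let $\ell$ be the almost sure limit of $\frac1n\log\|B_{\omega_1^n}\|$. Then $(\log\|B_{\omega_1^n}\|-n\ell)/\sqrt n$ converges in law to a centred Gaussian of positive variance.
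\end{theorem}

\section{Subsystems and their Furstenberg IFSs}\label{sec:sub}

In Sections~\ref{sec:sub} and~\ref{sec:ent} we assume (H1), (H2) and $t_0>2$, and we fix $r\in(2,t_0)$.

\subsection{A large subsystem}
Call an invertible $2\times2$ matrix $B$ \texttt{dominated} if $B$ and $B^T$ map the cone $\{|x_2|\le|x_1|\}$ into $\{|x_2|\le|x_1|/10\}$. Call a word $w$ dominated if $B_w$ is. Products of dominated matrices are dominated, and the entries other than $B_{11}$ have modulus at most $|B_{11}|/10$. Hence $\|BB'\|\asymp\|B\|\|B'\|$ for dominated $B,B'$. Moreover, for $|\tau|\le1$,
\begin{equation}\label{eq:dom}
(1,\tau)B=\rho\,(1,\tau'),\quad \tfrac12\|B\|\le|\rho|\le2\|B\|,\quad\Big|\frac{d\tau'}{d\tau}\Big|=\frac{|\det B|}{\rho^2}\le\frac12.
\end{equation}

\begin{proposition}\label{prop:sub}
After a linear change of the coordinate $x$, there is a finite set $\A$ of words with the following properties.
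\begin{enumerate}
\item The triangles $U_w(\Delta)$, $w\in\A$, are pairwise disjoint.
\item $\|A_w\|\le1/4$ and $|s_w|\ge4\alpha_2(B_w)$ for $w\in\A$, and
\[
\#\A\cdot\min_{\A}|s_w|\cdot\min_{\A}\alpha_1(B_w)\cdot\min_{\A}\alpha_2(B_w)^{r-2}\ge2.
\]
\item One of the following holds, where $w$ ranges over $\A$.
\begin{description}
\item[Case I] The $B_w$ are similarities, and the $A_w$ have no common invariant non-vertical plane.
\item[Case II] The $B_w$ are dominated, the $A_w$ have no common invariant plane, and $|s_w|\ge4\|B_w\|$.
\item[Case III] The $B_w$ are dominated, the $A_w$ have no common invariant plane, and $|s_w|\le\|B_w\|/4$.
\end{description}
\end{enumerate}
\end{proposition}

\begin{proof}
Sort the words of length $n$ into $O(n^3)$ classes by the dyadic sizes of $|s_w|$, $\alpha_1(B_w)$ and $\alpha_2(B_w)$. By Lemma~\ref{lem:aff}, some class $\A_n$, with sizes $s,\alpha_1,\alpha_2$, satisfies $\#\A_n\,s\alpha_1\alpha_2^{r-2}\to\infty$. Comparing areas gives $\#\A_n\,\alpha_1\alpha_2\le C$, so $s/\alpha_2\to\infty$.

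Fix $w_*$ with $U_{w_*}(\Delta)\subset\operatorname{int}\Delta$. Keep a fixed proportion of $\A_n$, and replace each remaining $w$ by $uww_*v_w$, where $u$ is common to all words and $|u|,|v_w|$ are bounded independently of $n$. For large $n$, any such family satisfies (1) and (2). We use this freedom to obtain (3).

Suppose first that the $B_i$ are conformal, and choose coordinates in which they are similarities. Take two words $w_0,w_1$ of the family. Since $|s_{w_0}|>\|B_{w_0}\|$, the matrix $A_{w_0}$ has exactly one invariant non-vertical plane. If $A_{w_1}$ preserves it, append to $w_1$ a letter which does not; such a letter exists by (H1). This gives Case I.

Now suppose that the $B_i$ are not conformal. They are then strongly irreducible and generate a semigroup which is unbounded in $PGL_2(\R)$, so some $B_{v_0}$ has eigenvalues of different moduli. Choose coordinates in which $B_{v_0}$ is diagonal, with the larger eigenvalue first. If $|(B_v)_{11}|\ge c\|B_v\|$, then $v_0^Lvv_0^L$ is dominated for all $L\ge L(c)$. We need two facts.

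\emph{Some finite set $\mathcal V$ of dominated words has no common invariant plane.} Otherwise, by compactness, all dominated words preserve a plane $E$. Then $A_{v_0}$ preserves $E$, and hence so does every $A_v$ with $(B_v)_{11}\ne0$. Given a letter $i$, strong irreducibility provides $v$ with $(B_v)_{11}\neq0$ and $(B_iB_v)_{11}\ne0$. Thus every $A_i$ preserves $E$. This contradicts (H1) if $E$ is not vertical, and irreducibility if it is.

\emph{Some dominated word $v_1$ has $|s_{v_1}|\ne\spr B_{v_1}$,} where $\spr$ is the spectral radius. Otherwise $\spr$ is multiplicative on dominated words. A dominated $B$ has leading right and left eigenvectors $(1,x)^T$ and $(1,y)$, with $|x|,|y|\le1/10$. For the matrices $B,B'$ of two dominated words we would get
\[
1=\lim_{n\to\infty}\frac{\spr(B^nB'^n)}{(\spr B\,\spr B')^n}=\frac{(1+xy')(1+x'y)}{(1+xy)(1+x'y')},
\]
that is, $(x-x')(y-y')=0$. So either $x$ or $y$ is the same for all dominated words. They then preserve a vertical plane, contrary to the first fact.

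By irreducibility there is a finite set of words such that every matrix $B$ satisfies $|(B_uBB_v)_{11}|\ge c\|B\|$ for some $u,v$ in this set. Hence, for suitable $u,v$ and a fixed $L$, the words $v_0^Luww_*vv_0^L$ are dominated for a fixed proportion of $w\in\A_n$. The ratios $|s_w|/\|B_w\|$ in this family are comparable to each other. Given $R$, we can append a bounded common power of $v_1$ so that they all exceed $R$ or all lie below $1/R$. Take $R$ so large that the inequality of Case II or III survives when a word of $\mathcal V$ is appended.

Finally, take four words $w_0,\dots,w_3$ of the family. The matrix $A_{w_0}$ has three distinct eigenvalues, so it has exactly three invariant planes $E_1,E_2,E_3$. For $j=1,2,3$, if $A_{w_j}$ preserves $E_j$, append to $w_j$ a word of $\mathcal V$ which does not.
\end{proof}

From now on the elements of $\A$ are regarded as letters, and $K_\A\subset K$ is their attractor. In Cases II and III the $B_i$, $i\in\A$, are strongly irreducible. Indeed, a finite invariant set of lines consists of eigenlines of every $B_i$, and a common eigenline gives an invariant vertical plane.

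\subsection{Stationary projections}
Write $B$, $s$ and $a=(a',a'')$ for the blocks of $A_{\omega_n}$. The Furstenberg IFSs are the recursions
\begin{equation}\label{eq:furst}
\begin{aligned}
\theta_n&=(\theta_{n-1}B+a)/s&&\text{(Cases I, II)},\\
\rho\,(1,\tau_n)&=(1,\tau_{n-1})B,\quad|\tau_n|\le1&&\text{(Cases II, III)},\\
\vartheta_n&=\frac{\det B}{\rho s}\,\vartheta_{n-1}+\frac{a''-\tau_na'}{s}&&\text{(Case III)}.
\end{aligned}
\end{equation}
Each contracts by a factor of at most $1/2$. So each has a unique bounded solution, which is a continuous function of $(\omega_j)_{j\le n}$. Put $\xi_n=(1,\tau_n,0)$. Put $\zeta_n=(\theta_n,1)$ in Cases I and II, and $\zeta_n=(0,\vartheta_n,1)$ in Case III. Then $\xi_{n-1}A_{\omega_n}=\rho\xi_n$ and
\[
\zeta_{n-1}A_{\omega_n}=\begin{cases}s\zeta_n&\text{in Cases I, II},\\ s\zeta_n+(\vartheta_{n-1}B_{21}+a')\xi_n&\text{in Case III}.\end{cases}
\]

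A \texttt{stationary projection} is one of the following sequences of maps $\pi_n\colon\R^3\to\R^m$:
\begin{itemize}
\item of rank $m=1$: $\zeta_n$ in Cases I and II, or $\xi_n$ in Cases II and III;
\item of rank $m=2$: the matrix with rows $\xi_n,\zeta_n$ in Cases II and III.
\end{itemize}
For each of them $\pi_0W_{\omega_1^k}=F_k\pi_k$, where $F_k$ is an $\F_k$-measurable affine map of $\R^m$. Its linear part $L_k$ is a scalar $\rho_k^1$ if $m=1$, and
\[
L_k=\begin{pmatrix}1&0\\ \beta_k&1\end{pmatrix}\begin{pmatrix}\rho^1_k&0\\0&\rho_k^2\end{pmatrix}\quad\text{if }m=2.
\]
The $\rho_k^j$ are multiplicative cocycles with $c\le|\rho_1^j|\le1/2$. In Case II, $\beta_k=0$. In Case III we have $|\rho_1^2|\le|\rho^1_1|/2$ and $\beta_{k+1}=\beta_k+(\rho_k^2/\rho_k^1)\,\beta_1\circ\sigma^k$. Hence $\beta_k$ converges to a continuous function $\beta$, and
\begin{equation}\label{eq:beta}
|\beta-\beta_k|\le C|\rho_k^2/\rho_k^1|\le C2^{-k}.
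\end{equation}
Set $Y_k=\pi_kX_k$, so that $Y:=Y_0=F_k(Y_k)$, and
\[
\chi_j=-\EE\log|\rho_1^j|,\qquad\chi=\sum_{j\le m}\chi_j,\qquad h_\pi=I(\omega_1;Y|\F_0).
\]
The chain rule and stationarity give
\begin{equation}\label{eq:chain}
I(\omega_1^k;Y|\F_0)=kh_\pi.
\end{equation}

\begin{proposition}\label{prop:main}
Every stationary projection satisfies $h_\pi=\chi$.
\end{proposition}

This is proved in Section~\ref{sec:ent}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:upper} we may assume $t_0>2$, and it suffices to show that $\dim_HK_\A\ge r$. Let $0<\lambda_1\le\lambda_2$ be the Lyapunov exponents of the $B_i$, $i\in\A$, and let $\lambda_s=-\EE\log|s_{\omega_1}|$. The exponents and flags of Theorem~\ref{thm:LY} are as follows:
\[
\begin{array}{llll}
\text{Case I:}&\lambda_s<\lambda_1=\lambda_2,&V_1=\ker\zeta_0;\\
\text{Case II:}&\lambda_s<\lambda_1<\lambda_2,&V_1=\ker\zeta_0,&V_2=\ker\xi_0\cap\ker\zeta_0;\\
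\text{Case III:}&\lambda_1<\lambda_s<\lambda_2,&V_1=\ker\xi_0,&V_2=\ker\xi_0\cap\ker\zeta_0.
\end{array}
\]
Indeed, these flags are equivariant, and the successive quotients have the listed exponents. We have $h_0=h$, and $h_p=0$ by disjointness. Proposition~\ref{prop:main} gives the remaining $h_j$. In every case the law of $X$ has dimension $2+(h-\lambda_s-\lambda_1)/\lambda_2$. This is at least $r$, by Proposition~\ref{prop:sub}(2) and \eqref{eq:dom}.
\end{proof}

\subsection{Separation and non-degeneracy}
Fix a stationary projection. We identify an affine map $\R^3\to\R^m$ with its $m\times4$ matrix, and give it the Euclidean norm.

\begin{lemma}\label{lem:sep}
There is $c_*>0$ such that the following holds for a set of pasts whose probability tends to $1$ as $k\to\infty$. For every $u\in\A^k$, at most $C2^{k(h-\chi)}$ words $u'\in\A^k$ satisfy $\|\pi_0W_u-\pi_0W_{u'}\|\le c_*^k$.
\end{lemma}

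\begin{proof}
The first row of $\pi_0$ is $(1,\tau_0,0)$ or $(\theta_0,1)$. Let $\nu$ be the law of $\tau_0$ or $\theta_0$ accordingly, and let $\Theta$ be the affine hull of its support. A common fixed point of the maps in \eqref{eq:furst} would give an invariant plane excluded by Proposition~\ref{prop:sub}. So $\Theta$ is not a point. For $\theta_0$ in Case II, irreducibility gives $\Theta=\R^2$.

Let $p(t)$ be the supremum of the $\nu$-measures of the $t$-neighbourhoods of hyperplanes of $\Theta$. By compactness there are $l$ and $c$ such that each hyperplane is at distance at least $c$ from some level $l$ cylinder of $\operatorname{supp}\nu$. The maps are bi-Lipschitz, and they are affine if $\dim\Theta=2$. Thus $p(t)\le(1-\#\A^{-l})\,p(Ct)$ for $t<c$. It follows that $p(t)\le Ct^\gamma$ for some $\gamma>0$.

Fix $P\in K_\A$, let $x_u$ be the planar part of $W_u(P)$, and put $\alpha=\min_\A\alpha_2(B_i)$. The points $x_u$, $u\in\A^k$, are $c\alpha^k$-separated. Write $x=x_u-x_{u'}$. In Cases II and III, call the pair $u,u'$ far if $u\ne u'$. In Case I, call it far if the projection of $x$ onto the direction space of $\Theta$ has length at least $\alpha^k$.

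The first coordinate of $\pi_0W_u(P)-\pi_0W_{u'}(P)$ is $x_1+\tau_0x_2$ or $\theta_0x+\text{const}$. The former is smaller than $|x|/4$ in modulus only if $|x_2|\ge|x|/3$. So a far pair satisfies $\|\pi_0W_u-\pi_0W_{u'}\|\le c_*^k$ with probability at most $C(c_*/\alpha)^{\gamma k}$. For small $c_*$, a union bound excludes all far pairs.

In Cases II and III only $u'=u$ remains, and $h\ge\chi$ by Proposition~\ref{prop:sub}(2). In Case I the remaining points $x_{u'}$ lie in a strip of width $2\alpha^k$. There are at most $C\alpha^{-k}$ of them, and $\alpha^{-1}\le2^{h-\chi}$ by the same property.
\end{proof}

\begin{lemma}\label{lem:trans}
There are $c_0>0$ and $l_0$ with the following property. For every past and every affine $M\colon\R^3\to\R^m$ there is $w_0\in\A^{l_0}$ such that, whenever $\omega,\omega'$ have this past and continue with $w_0$,
\[
|M(X(\omega))|\ge c_0\|M\|.
\]
If $m=2$ in Case III, then also $|\det(M(X(\omega)),(1,\beta_k(\omega')))|\ge c_0\|M\|$ for all $k\ge l_0$.
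\end{lemma}

\begin{proof}
By compactness, continuity and \eqref{eq:beta}, it suffices to fix a past and $M\ne0$, and to show that $M(X)$, respectively $\det(M(X),(1,\beta))$, is not identically zero.

The planar projection of $K_\A$ lies in no line. In Case I this holds because $\alpha\,\#\A>1$, and in the other cases by irreducibility. The affine hull of $K_\A$ is invariant, so it cannot be a non-vertical plane either. Hence it is $\R^3$, and $M(X)\not\equiv0$.

Let $m=2$ in Case III. We have $\pi_0A_{\omega_1^k}(1,0,0)^T=\rho_k^1(1,\beta_k)^T$. By cone contraction and \eqref{eq:beta}, the limit
\[
\mathbf e(\omega)=\lim_{k\to\infty}A_{\omega_1^k}(1,0,0)^T/(B_{\omega_1^k})_{11}
\]
exists. It is not vertical, $\pi_0\mathbf e$ is parallel to $(1,\beta)$, and $A_{\omega_1}\mathbf e(\sigma\omega)$ is parallel to $\mathbf e(\omega)$. Let $\mathcal R$ be the space of functions of $(P,e)\in\R^3\times\R^3$, affine in $P$ and linear in $e$, which vanish at all pairs $(X(\omega),\mathbf e(\omega))$. The function $\det(M(P),\pi_0e)$ is not zero, so it suffices to prove that $\mathcal R=0$.

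Let $\mathbf H$ be the group of all invertible maps $(x,z)\mapsto(Bx+b,ax+sz+c)$. The stabiliser $\mathbf G$ of $\mathcal R$ in $\mathbf H$ is a real algebraic group containing the $W_i$, $i\in\A$. It has finitely many components, and the $B_i$ are strongly irreducible and not conformal. So its Lie algebra $\mathfrak g$ is not solvable. By the Levi--Malcev theorem, after a conjugation in $\mathbf H$, $\mathfrak g$ contains the standard $\mathfrak{sl}_2$ acting on $x$.

As an $\mathfrak{sl}_2$-module, the Lie algebra of $\mathbf H$ is $\mathfrak{sl}_2\oplus\mathfrak t\oplus\mathfrak v\oplus\mathfrak h_0$. The horizontal translations $\mathfrak t=\{b\}$ and the shears $\mathfrak v=\{a\}$ are two copies of the standard module. The trivial part $\mathfrak h_0$ is spanned by the two scalings and the vertical translation $\partial_z$. The submodule $\mathfrak g$ is the sum of its isotypic parts. Put $\mathfrak m=\mathfrak g\cap(\mathfrak t\oplus\mathfrak v)$. We exclude all proper submodules.
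\begin{itemize}
\item If $\mathfrak m\subset\mathfrak v$, the identity component of $\mathbf G$ fixes a unique point of the $x$-plane. Then all the $U_i$ fix it, contrary to disjointness.
\item If $\mathfrak m\subset\mathfrak t$, the linear parts of the identity component preserve a unique plane. Then all the $A_i$ preserve it, which is impossible.
\item Suppose that $\mathfrak m=\{(b,a):a=c\det(b,\cdot)\}$ with $c\ne0$. Conjugation by $W_i$ acts on $(\mathfrak t\oplus\mathfrak v\oplus\R\partial_z)/\R\partial_z$ by $(b,a)\mapsto(B_ib,s_iaB_i^{-1})$, and it preserves the image of $\mathfrak m$. This forces $s_i=\det B_i$, contrary to $|s_i|\ge4\alpha_2(B_i)$.
\end{itemize}
So $\mathfrak g$ contains $\mathfrak{sl}_2$, $\mathfrak t$, $\mathfrak v$ and $[\mathfrak t,\mathfrak v]=\R\partial_z$. Therefore $\mathbf G$ is transitive on the pairs $(P,e)$ with $e$ not vertical, and $\mathcal R=0$.
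\end{proof}

\section{Dimension theory of the stationary projections}\label{sec:ent}

This section proves Proposition~\ref{prop:main}. The argument is applied first in rank one and then in rank two. So when $m=2$, we may use the proposition for projections of rank one.

The idea is as follows. If $h_\pi<\chi$, the law of $Y$ has holes at most scales, so small perturbations of it can be detected. There are also many long words whose projected maps are small perturbations of each other. Then $Y$ carries more information about the word than \eqref{eq:chain} allows.

Put $d_j=\chi_j$, except for $m=2$ in Case III, where we put $d_1=d_2=\chi_2$. Let
\[
d=\sum_{j\le m}d_j,\quad\Lambda_n=\diag(2^{\lfloor nd_j\rfloor})_{j\le m},\quad T_j=T_j(n)=\min\{k:|\rho_k^j|\le2^{-nd_j}\}.
\]
The matrices $\Lambda_n$ commute with all $L_k$. Let $\cE_n$ be the image of the unit grid of $\R^m$ under $\Lambda_n^{-1}$. These partitions are nested. For a sequence $(x_n)$, write $\av x_n=\limsup_n\frac1n\sum_{i<n}x_i$.

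\subsection{Conditional measures on the line}
Call a coordinate $Y^j$ \texttt{autonomous} if it comes from a stationary projection of rank one. Only $Y^2$ in Case III is not autonomous. The first part of the next proof is the argument of Feng and Hu \cite{FH}.

\begin{lemma}\label{lem:mass}
Suppose either that $Y^j$ is autonomous and $\G_k=\F_k$, or that $m=2$, $Y^{3-j}$ is autonomous and $\G_k$ is generated by $\F_k$ and $Y^{3-j}$. Put $\gamma=I(\omega_1;Y^j|\G_0)/\chi_j$. Then $\gamma\le1$. Moreover, for every $\eps>0$, all small $\delta$ and all $n$, there is an event $\Omega$ with $\PP(\Omega)\ge1-\eps$ such that almost surely
\[
\PP(\Omega\cap\{Y^j\in J\}\,|\,\G_{T_j})\le\delta^{\gamma-\eps}\quad\text{for all intervals $J$ of length }\delta2^{-nd_j}.
\]
\end{lemma}

\begin{proof}
In both situations $\G_k=\sigma^{-k}\G_0$, and $Y^j-\rho^j_kY_k^j$ is $\G_k$-measurable. Let $\nu_\omega$ be the conditional law of $Y^j$ given $\G_0$. Let $\mu(\omega,t)$ be the $\nu_\omega$-measure of $J_t=[Y^j(\omega)-t,Y^j(\omega)+t]$. By Bayes' formula,
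\[
\log\frac{\mu(\sigma\omega,t/|\rho_1^j|)}{\mu(\omega,t)}=\log\frac{\PP(\omega_1=i\,|\,\G_0,Y^j\in J)}{\PP(\omega_1=i\,|\,\G_0)}\bigg|_{i=\omega_1,\,J=J_t}.
\]
By the differentiation theorem, the right side converges almost surely as $t\to0$ to a function of mean $\gamma\chi_j$. By the maximal inequality on the line, the supremum of its modulus is integrable. Sum the identity along the first $k$ points of the orbit, starting with $t=C|\rho_k^j|$ for a large $C$. Maker's ergodic theorem gives $-\frac1k\log\mu(\omega,C|\rho^j_k|)\to\gamma\chi_j$. So $\nu_\omega$ has exact dimension $\gamma$, and $\gamma\le1$.

The event $\Omega_0=\{\mu(\omega,C\delta)\le\delta^{\gamma-\eps}\}$ has probability tending to $1$ as $\delta\to0$. Every interval $J$ of length $C\delta$ satisfies $\PP(\Omega_0\cap\{Y^j\in J\}|\G_0)\le\delta^{\gamma-\eps}$. As $|\rho^j_{T_j}|\asymp2^{-nd_j}$, the event $\Omega=\{\sigma^{T_j}\omega\in\Omega_0\}$ satisfies the required bound. By stationarity,
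\[
\PP(\Omega^c)=\EE\big[\mathbf 1_{\Omega_0^c}\cdot\#\{k:T_j(\sigma^{-k}\omega)=k\}\big].
\]
Each $k$ counted here has $|\rho_k^j(\sigma^{-k}\omega)|\asymp2^{-nd_j}$, and this quantity at least halves when $k$ increases by one. Thus $\PP(\Omega^c)\le C\PP(\Omega_0^c)$.
\end{proof}

The lemma and the chain rule give $h_\pi\le\chi$. For the rest of the section we assume, for a contradiction, that
\[
D:=\chi-h_\pi>0,\qquad\text{and we put }\kappa=D/(3d).
\]
If $m=1$, then $\gamma=1-D/d$ in Lemma~\ref{lem:mass}. If $m=2$, the rank one result gives $\gamma=1$ in the first situation and $\gamma=1-D/d_j$ in the second.

\subsection{Thin sets}
Call $S\subset\R^m$ \texttt{$\delta$-thin} if $\cN_\delta(S\cap Q)\le\delta^{\kappa-m}$ for every unit ball $Q$. From now on $\delta=2^{-bd}$ with $b$ a positive integer.

\begin{lemma}\label{lem:thin}
For every $\eps>0$ and all small $\delta$ there are $\delta$-thin sets $S_n$, depending only on the past, such that $\av\PP(\Lambda_nY\notin S_n)\le\eps$.
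\end{lemma}

\begin{proof}
Given $\F_n$, the vector $Y$ lies in one of $C\prod_j(1+2^{nd_j}|\rho_n^j|)$ cells of $\cE_n$. By \eqref{eq:chain} and the ergodic theorem,
\[
H(\cE_n(Y)|\F_0)\le nh_\pi+n(d-\chi)+o(n)=n(d-D)+o(n).
\]
Let $\nu$ be the law of $Y$ given $\F_0$, and put $\mathbf i_n=\log\nu(\cE_n(Y))-\log\nu(\cE_{n+b}(Y))\ge0$. Telescoping gives
\begin{equation}\label{eq:avg}
\av\EE\,\mathbf i_n\le b(d-D).
\end{equation}
We claim that for $\eps'>0$, large $b$ and all $n$,
\begin{equation}\label{eq:low}
\PP\big(\mathbf i_n<b(d-D-2d\eps')\big)\le5\eps'.
\end{equation}

Let $m=2$, and work on the event $T_1\ge T_2$. Write $\mathbf i_n=\mathbf i'+\mathbf i''$, where $\mathbf i'$ is the information gained by refining the first coordinate from level $n$ to level $n+b$, and $\mathbf i''$ is that gained by then refining the second. If $\mathbf i'\le t$, then $Y^1$ lies in one of at most $2^t$ intervals of level $n+b$, determined by the past and by $\cE_n(Y)$. Given $\F_{T_1}$, the cell $\cE_n(Y)$ takes boundedly many values. So Lemma~\ref{lem:mass} gives
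\[
\PP\big(T_1\ge T_2,\ \mathbf i'\le bd_1(1-2\eps')\big)\le\eps'+C2^{-bd_1\eps'}.
\]
The cell $\cE_n(Y)$ also takes boundedly many values given $\F_{T_2}$ and $Y^1$. The second situation of that lemma gives, in the same way,
\[
\PP\big(\mathbf i''\le b(d_2-D-2d_2\eps')\big)\le\eps'+C2^{-bd_2\eps'}.
\]
The event $T_1<T_2$ occurs only in Case II, and there we exchange the coordinates. If $m=1$, a single such estimate suffices. This proves \eqref{eq:low}.

From \eqref{eq:avg} and \eqref{eq:low} we get $\av\PP(\mathbf i_n>b(d-D/2))\le C\eps'$. Let $\Lambda_n^{-1}S_n$ be the union of the cells of $\cE_{n+b}$ of positive $\nu$-measure on which $\mathbf i_n\le b(d-D/2)$. A cell of $\cE_n$ contains at most $2^{b(d-D/2)}$ of them. After scaling by $\Lambda_n$, each is covered by $C2^{-bd}\delta^{-m}$ balls of radius $\delta$. So $S_n$ is $\delta$-thin for large $b$.
\end{proof}

Call $R\subset\R^m$ \texttt{sparse along} a unit vector $e$ if $\cN_\delta(R\cap Q)\le\delta^{\kappa/3-1}$ whenever $Q$ is the $\delta$-neighbourhood of a unit segment parallel to $e$. If $m=1$, a $\delta$-thin set is sparse.

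\begin{lemma}\label{lem:split}
Let $m=2$, $c>0$, and let $\delta$ be small. For every unit vector $v$, a $\delta$-thin set $S$ splits as $S'\cup S''$, where $S'$ is sparse along all $e$ with $|e-v|\le\delta$, and $S''$ is sparse along all $e$ with $|\det(e,v)|\ge c$.
\end{lemma}

\begin{proof}
Tile the plane by a grid of $1\times\delta$ rectangles with long side parallel to $v$. Call a rectangle $Q$ heavy if $\cN_\delta(S\cap Q)>\delta^{\kappa/2-1}$. Let $S''$ be the part of $S$ in heavy rectangles, and let $S'$ be the rest. A tube with direction within $\delta$ of $v$ meets boundedly many rectangles, which gives the first claim. A ball of radius $2$ meets $O(\delta^{\kappa/2-1})$ heavy rectangles, and a transversal tube meets each of them in a set of diameter $O(\delta/c)$. This gives the second.
\end{proof}

\subsection{The long direction of the cylinders}
Let $m=2$ in this subsection, and put $T=\max\{T_1,T_2\}$. Let $e_n$ be the unit vector along $(1,\beta_T)$ if $T_1\ge T_2$, and let $e_n=(0,1)$ otherwise.

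\begin{lemma}\label{lem:clt}
We have $|T_1-T_2|\to\infty$ in probability as $n\to\infty$. In Case II, for every fixed $l$, $\PP(e_n=(1,0)\,|\,\F_l)\to1/2$ uniformly.
\end{lemma}

\begin{proof}
In Case III, $T_j/n\to\chi_2/\chi_j$ and $\chi_1<\chi_2$. In Case II, consider the centred Birkhoff sums $\Xi^j_k=-\log|\rho_k^j|/\chi_j-k$. The sum $\Xi_k^2$ has bounded independent terms. By \eqref{eq:dom}, $\chi_1(\Xi_k^2-\Xi_k^1)$ differs by $O(1)$ from the logarithm of the norm of the random product of the matrices $|s_i|^{-\chi_1/\chi_2}B_i$. By Theorem~\ref{thm:CLT}, $(\Xi_n^2-\Xi_n^1)/\sqrt n$ tends to a non-degenerate centred Gaussian.

In particular, $|T_j-n|\le C(1+|\Xi_n^j|)$ is $O(\sqrt n)$ in probability. By stationarity and the ergodic theorem, $\max_{|k-n|\le C\sqrt n}|\Xi_k^j-\Xi^j_n|=o(\sqrt n)$ in probability for each $C$. Since $T_j+\Xi^j_{T_j}=n+O(1)$, it follows that $T_1-T_2=\Xi_n^2-\Xi_n^1+o(\sqrt n)$ in probability. Finally, changing the letters $\omega_i$, $i\le l$, changes $T_j$ by $O(l+1)$.
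\end{proof}

\begin{lemma}\label{lem:line}
For every $\eps>0$, all small $\delta$ and all $n\ge n_0(\delta)$, there is an event $\Omega_n$ with $\PP(\Omega_n)\ge1-\eps$ such that almost surely
\[
\PP(\Omega_n\cap\{\Lambda_nY\in R\}\,|\,\F_T)\le\eps\quad\text{for all Borel sets $R$ sparse along }e_n.
\]
\end{lemma}

\begin{proof}
Suppose that $T_1-T_2\ge L$. Then $\Lambda_nY=\Lambda_nF_T(Y_T)$ is within $C2^{-L}$ of an $\F_T$-measurable segment of bounded length parallel to $e_n$. Choose $L$ with $C2^{-L}<\delta$. The condition $\Lambda_nY\in R$ then confines $Y^1$ to $O(\delta^{\kappa/3-1})$ intervals of length $\delta2^{-nd_1}$. Apply Lemma~\ref{lem:mass} with $\gamma=1$ and an error smaller than $\min\{\eps/3,\kappa/6\}$. On its event, the conditional probability is $O(\delta^{\kappa/6})$. The event $T_2-T_1\ge L$ occurs only in Case II and is symmetric. Lemma~\ref{lem:clt} disposes of $|T_1-T_2|<L$.
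\end{proof}

\begin{lemma}\label{lem:slope}
In Case III, $\beta$ is almost surely a function of the past and of $Y$.
\end{lemma}

\begin{proof}
Let $\omega,\omega'$ be conditionally independent samples with the same past and the same $Y$. Let $e,e'$ be the unit vectors along $(1,\beta(\omega))$ and $(1,\beta(\omega'))$. If the claim fails, then $\PP(|\det(e,e')|\ge2c)\ge c$ for some $c>0$. Take $\eps=c/10$ and a small $\delta<c/4$.

Choose $l$ so that, for every sequence, the unit vectors along $(1,\beta_k)$, $k\ge l$, are within $\delta$ of each other. Let $v$ be the unit vector along $(1,\beta_l(\omega))$, and split $S_n=S_n'\cup S_n''$ by Lemma~\ref{lem:split}. Both parts depend only on the past and on $u=\omega_1^l$. For large $n$ we have $T\ge l$, so Lemma~\ref{lem:line} gives $\PP(\Lambda_nY\in S_n')\le2\eps$.

By martingale convergence, there is $l'$ such that the law of $u$ given $\omega'$ is within $\eps$, in mean total variation, of its law given $(\omega'_j)_{j\le l'}$. At a cost of $\eps$, independent of $n$, we may therefore treat the letters $\omega'_j$, $j>l'$, as independent of $u$ and of the earlier letters. Lemma~\ref{lem:line}, applied to $\omega'$, gives for large $n$
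\[
\PP\big(\Lambda_nY\in S_n'',\ |\det(v,e_n(\omega'))|\ge c\big)\le3\eps.
\]
By Lemma~\ref{lem:thin}, $\PP(\Lambda_nY\notin S_n)\le2\eps$ for infinitely many $n$. These three events cover $\{|\det(e,e')|\ge2c\}$. So $c\le7\eps$, a contradiction.
\end{proof}

\subsection{Detecting a perturbation}
We return to $m\in\{1,2\}$.

\begin{lemma}\label{lem:detect}
Let $0<\eps<1$ and $R>1$. There are $l$, $\eta>0$ and events $E_n\in\F_0$ with $\av\PP(E_n^c)\le\eps$, such that the following holds on $E_n$. For every affine $M\colon\R^3\to\R^m$ with $R^{-1}\le\|\Lambda_nM\|\le R$, there are $w\in\A^l$ and an $\eta^{-1}$-Lipschitz function $\psi\colon\R^m\to[0,1]$ with
\[
\EE\big[\psi(\Lambda_nY)-\psi(\Lambda_n(Y+M(X)))\,\big|\,\F_0,\ \omega_1^l=w\big]\ge\eta.
\]
\end{lemma}

\begin{proof}
Let $c_0,l_0$ be as in Lemma~\ref{lem:trans}, and put $\eps'=\eps\,\#\A^{-l_0}/200$. Fix a small $\delta$, and take $S_n$ and $\Omega_n$ from Lemmas~\ref{lem:thin} and~\ref{lem:line} with error $\eps'$. If $m=1$, let $\Omega_n$ be the whole space.

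Choose $j$ so large that, with $n'=n-j$, the map $M'=\Lambda_{n'}M$ satisfies $|M'|\le\delta$ on $K_\A$ for every admissible $M$. Then $\|M'\|\ge\delta'$ for some $\delta'>0$ independent of $n$ and $M$. Write $\tilde Y=\Lambda_{n'}Y$. For large $n$, let $E_n$ be the event
\[
\PP(\Omega_{n'}\cap\{\tilde Y\in S_{n'}\}\,|\,\F_0)\ge1-\#\A^{-l_0}/100,
\]
with the null set arising from Lemma~\ref{lem:line} removed. For the finitely many other $n$, let $E_n=\emptyset$. Markov's inequality gives $\av\PP(E_n^c)\le\eps$.

Fix a past in $E_n$, and let $w_0$ be given by Lemma~\ref{lem:trans} for $M'$. The length $l\ge l_0$ will be chosen in terms of $\delta'$. Write $\PP_w,\EE_w$ for conditioning on this past and on $\omega_1^l=w$. Some extension $w\in\A^l$ of $w_0$ satisfies $\PP_w(\Omega_{n'}\cap\{\tilde Y\in S_{n'}\})\ge0.99$. Let $v$ be one value of $M'(X)$ on this cylinder. Then $c_0\delta'\le|v|\le\delta$.

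We claim that some set $S'$, sparse along $v/|v|$, has $\PP_w(\tilde Y\in S')\ge1/3$. If $m=1$, take $S'=S_{n'}$. If $m=2$, there is $c_1>0$, depending only on the system, such that for large $n$
\[
\PP_w\big(|\det(v/|v|,e_{n'})|\ge c_1\big)\ge0.4.
\]
In Case III this follows from Lemma~\ref{lem:trans}. In Case II it follows from Lemma~\ref{lem:clt}, because $v$ makes an angle of at least $\pi/4$ with one of the axes. Split $S_{n'}$ along $v/|v|$ by Lemma~\ref{lem:split}, and apply Lemma~\ref{lem:line} to $S''$. We get $\PP_w(\tilde Y\in S')\ge0.4-0.01-\eps'\ge1/3$, as claimed.

Put $\psi_0(y)=\max\{0,1-2\operatorname{dist}(y,S')/\delta\}$. By sparseness, for every $y$ the average of $\psi_0(y+iv)$ over the integers $0\le i\le1/|v|$ is at most $C\delta^{\kappa/3}\le1/6$. So the sequence $\EE_w\psi_0(\tilde Y+iv)$ starts at $1/3$ or above, and reaches $1/6$ or below within $1/|v|$ steps. Hence some translate $\psi_1$ of $\psi_0$ satisfies
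\[
\EE_w[\psi_1(\tilde Y)-\psi_1(\tilde Y+v)]\ge|v|/6\ge c_0\delta'/6.
\]
On the cylinder we have $|M'(X)-v|\le C\delta2^{-l}$. Replacing $v$ by $M'(X)$ therefore costs at most $C2^{-l}$, which is below $c_0\delta'/12$ for large $l$. Take $\psi=\psi_1\circ\Lambda_{n'}\Lambda_n^{-1}$ and $\eta=\min\{\delta/2,c_0\delta'/12\}$.
\end{proof}

\subsection{Growth of information}

\begin{lemma}\label{lem:frame}
For each $k$ there is a countably valued $\F_k$-measurable affine map $\Gamma$ of $\R^m$ with the following properties. The map $G=\Gamma^{-1}F_k$ and its inverse are bounded uniformly, the linear part of $G$ commutes with all $\Lambda_n$, and
\[
H(\Gamma|\F_0)=kh_\pi+o(k),\qquad I(\omega_1^k;Y|\F_0,\Gamma)=o(k).
\]
\end{lemma}

\begin{proof}
Let $n_j=\lfloor-\log|\rho_k^j|\rfloor$. Form $\tilde L$ from $L_k$ by replacing $\rho_k^j$ with $2^{-n_j}$ and, if $m=2$, rounding $\beta_k$ down to a multiple of $2^{n_1-n_2}$. Put $\Gamma(y)=\tilde L(y+\mathbf n)$, where $\mathbf n\in\Z^m$ is chosen so that $G(0)\in[0,1)^m$. The claims about $G$ follow by multiplying the matrices.

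The $n_j$ take $O(k^2)$ values. Given them, the past and $Y$, the matrix $\tilde L$ takes boundedly many values, by Lemma~\ref{lem:slope} and \eqref{eq:beta}. So does $\mathbf n$, since $\tilde L^{-1}Y-\mathbf n=G(Y_k)$ is bounded. By the chain rule and \eqref{eq:chain},
\[
H(\Gamma|\F_0)+I(\omega_1^k;Y|\F_0,\Gamma)=kh_\pi+H(\Gamma|\F_0,Y)=kh_\pi+O(\log k).
\]
On the other hand, $|F_i^{-1}\Gamma(0)-Y_i|\le C2^{i-k}$ for $0\le i<k$. Lemma~\ref{lem:fano} and stationarity give
\[
kh-H(\Gamma|\F_0)=\sum_{i=0}^{k-1}H(\omega_{i+1}|\F_i,\Gamma)\le k(h-h_\pi)+o(k).
\]
The two displays imply the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $k$ be large, put $u=\omega_1^k$, and let $\cH$ be generated by $\F_0$ and $\Gamma$. Set
\[
\Psi_u=\Gamma^{-1}\pi_0W_u=G\pi_k,\qquad Z=\Gamma^{-1}Y=\Psi_u(X_k).
\]
The maps $\Psi_u$ are uniformly bounded. Let $\cP_n$ record the cells of $\cE_n$ which contain the four columns of $\Psi_u$.

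\emph{Step 1: the maps $\Psi_u$ have large entropy.} Let $C_1$ be a large integer. Two words with the same $\Gamma$ and the same $\cP_{C_1k}$ satisfy $\|\pi_0W_u-\pi_0W_{u'}\|\le c_*^k$. So Lemma~\ref{lem:sep} gives $H(u|\cH,\cP_{C_1k})\le k(h-\chi)+o(k)$. By Lemma~\ref{lem:frame}, $H(u|\cH)=k(h-h_\pi)+o(k)$. Therefore
\begin{equation}\label{eq:big}
H(\cP_{C_1k}|\cH)\ge Dk-o(k).
\end{equation}

\emph{Step 2: there are separated pairs at many scales.} For each $n$, let $u'$ be a conditionally independent copy of $u$ given $\cH$ and $\cP_n$, sampled independently of the letters after time $k$. Then $\|\Lambda_n(\Psi_u-\Psi_{u'})\|\le C$. For an integer $b$, let $p_n$ be the probability that this norm is at least $2^{-bd}$; in that event call the pair separated.

Given $\cH$, $\cP_n$ and $u'$, the variable $\cP_{n+b}$ takes at most $C2^{4bd}$ values. It takes at most $C$ values if the pair is not separated. By conditional independence,
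\[
H(\cP_{n+b}|\cH,\cP_n)=H(\cP_{n+b}|\cH,\cP_n,u')\le C_2+4bd\,p_n,
\]
where $C_2$ does not depend on $b$. By \eqref{eq:big}, the sum of the left side over $0\le n<C_1k$ is at least $bDk-o(k)$. Fix $b\ge2C_1C_2/D$. For large $k$ we obtain $\sum_{n<C_1k}p_n\ge Dk/(9d)$.

Put $M=G^{-1}\Psi_{u'}-\pi_k$, where $G$ and $\pi_k$ are computed from the past and $u$. Then
\begin{equation}\label{eq:two}
\Psi_u(X_k)=G(Y_k),\qquad\Psi_{u'}(X_k)=G(Y_k+M(X_k)).
\end{equation}
For a separated pair, $R^{-1}\le\|\Lambda_nM\|\le R$ with $R$ independent of $k$ and $n$. Apply Lemma~\ref{lem:detect} with this $R$ and $\eps=D/(20dC_1)$. Let $\mathcal B_n$ be the event that the pair is separated and $\sigma^k\omega\in E_n$. For large $k$,
\begin{equation}\label{eq:many}
\sum_{n<C_1k}\PP(\mathcal B_n)\ge\frac{Dk}{20d}.
\end{equation}

\emph{Step 3: each such scale carries information.} Let $\upsilon$ be uniform on $[0,1]^m$ and independent of everything else, and put $Z_i=\cE_i(Z+\upsilon)$. Fix $n$, and condition on the past, on the unordered pair $\{u,u'\}$ and on $w=\omega_{k+1}\dots\omega_{k+l}$. By symmetry, $\omega_1^k$ is then uniform on the pair. Let $\iota_i$ be its mutual information with $(\upsilon,Z_i)$ under this conditioning. It is non-decreasing in $i$.

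Suppose that one ordering of the pair belongs to $\mathcal B_n$, and that $w$ is the word supplied for it by Lemma~\ref{lem:detect}. The two possible laws of $Z$ are given by \eqref{eq:two}. The integrals of $\psi\circ\Lambda_nG^{-1}$ against them differ by at least $\eta$. For a large fixed $j$, this function oscillates by at most $\eta/4$ on each translate of a cell of $\cE_{n+j}$. So the two laws of $(\upsilon,Z_{n+j})$ are at total variation distance at least $\eta/2$.

Now let $n\ge j$, and couple the two laws by using the same $X_k$ and $\upsilon$. Since $\|\Lambda_n(\Psi_u-\Psi_{u'})\|\le C$, the two values of $Z_{n-j}$ differ with probability at most $C2^{-j\min_id_i}$. For large $j$, \eqref{eq:JS} therefore gives $\iota_{n+j}-\iota_{n-j}\ge\eta^2/16$.

Given the past, $\upsilon$ and $\omega_1^{k+l}$, the pair $\{u,u'\}$ is independent of $Z$. By the chain rule,
\begin{align*}
I(\omega_1^{k+l};Z_{n+j}\,|\,Z_{n-j},\cH,\upsilon)&\ge I(u;Z_{n+j}\,|\,Z_{n-j},\cH,\upsilon,\{u,u'\},w)\\
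&=\EE(\iota_{n+j}-\iota_{n-j})\ge\frac{\eta^2}{16}\,\#\A^{-l}\,\PP(\mathcal B_n).
\end{align*}
Sum over $j\le n<C_1k$. By \eqref{eq:many}, the right side sums to at least $ck$. The partitions are nested, so the left side telescopes to at most $2j\,I(\omega_1^{k+l};Y|\cH)$. This is $o(k)$ by Lemma~\ref{lem:frame}, because $j$ and $l$ are fixed. The contradiction shows that $h_\pi=\chi$.
\end{proof}

\section{Hausdorff dimension of Massopust's surfaces}

Here we return to the original alphabet. Since $a_i=\nabla g|_{\Delta_i}B_i$, hypothesis (H1) fails exactly when some row vector $\theta$ satisfies
\begin{equation}\label{eq:deg}
(\nabla g|_{\Delta_i}+\theta)B_i=s_i\theta\quad\text{for all }i.
\end{equation}

\subsection{The uniform triangulation}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Hypothesis (H2) holds, and \eqref{eq:t0} gives the stated value. It remains to check (H1). Suppose that $\theta=(\theta',\theta'')$ satisfies \eqref{eq:deg}. Then
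\begin{equation}\label{eq:grad}
\nabla g|_{\Delta_i}+\theta=Ns_i(\pm\theta',\pm\theta'').
\end{equation}
If a coordinate of $\theta$ is zero, the corresponding partial derivative of $g$ vanishes, and the boundary condition gives $g\equiv0$. So $\theta'\theta''\ne0$.

Take the highest row containing a vertex with non-zero datum, and let $p$ be the leftmost such vertex in this row. It is an interior vertex. Put $\gamma=2Ng(p)/\sqrt3\neq0$. On the triangle formed by $p$ and its two upper neighbours, $\nabla g=(0,-\gamma)$. The first coordinate of \eqref{eq:grad} gives $N|s_i|=1$ there, and the second then gives $\gamma=2\theta''$. On the triangle formed by $p$ and its left and upper left neighbours, $\nabla g=(\sqrt3\gamma/2,-\gamma/2)$. There the second coordinate of the left side of \eqref{eq:grad} is zero, while that of the right side is not. Thus (H1) holds, and Theorem~\ref{thm:main} applies.
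\end{proof}

\begin{remark}\label{rem:zero}
Let $N=4$, let only one datum be non-zero, and put $s_i=0$ on the six triangles around it. By \eqref{eq:f}, $G(f)$ lies in a countable union of planes. So $\dim_HG(f)=2$, although the other ten parameters may have sum larger than $4$.
\end{remark}

\subsection{Arbitrary triangulations}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
As $g\not\equiv0$, a solution $\theta$ of \eqref{eq:deg} is non-zero, and then $s_i=\langle a_i+\theta B_i,\theta\rangle/|\theta|^2$. So the vectors $(s_i)$ for which (H1) fails lie in a smooth image of $\R^2\setminus\{0\}$. Theorem~\ref{thm:main} gives the claim on Hausdorff dimension.

For the box dimension we may assume $t_0>2$, by \eqref{eq:upper}. Let $2<r<t_0$, and choose a disc $Q\subset\Delta$ on which $|f|\ge c$. Let $\mathcal W$ be the cut set of words at which $\alpha_2(B_w)$ first falls below $\delta$. Let $w\in\mathcal W$ and $x\in U_w(Q)$. Some chord of $U_w(\Delta)$ through $x$ has length at most $C\delta$. On this chord, $f$ is the sum of an affine function and $s_wf\circ U_w^{-1}$, and the latter vanishes at both ends. So the oscillation $\operatorname{osc}(x)$ of $f$ within distance $C\delta$ of $x$ is at least $c|s_w|$. By the continuity of $f$ and Lemma~\ref{lem:aff},
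\[
\cN_\delta(G(f))\ge\frac c{\delta^3}\int_\Delta\operatorname{osc}(x)\,dx\ge\frac c{\delta^3}\sum_{w\in\mathcal W}|s_w\det B_w|\ge\frac c{\delta^r}\sum_{w\in\mathcal W}\varphi^r(w)\ge\frac c{\delta^r}.
\]
Letting $r\to t_0$ completes the proof.
\end{proof}

\subsection{Surfaces with a dimension drop}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We may assume $\eps<1$. Let $y$ be the affine function with $y(q_1)=y(q_2)=0$ and $y(q_3)=1$. Let $m_1,m_2$ be the midpoints of $q_1q_3$ and $q_2q_3$, and divide $q_1q_2$ into eight equal segments. Join an interior point $p$ to the twelve marked points of $\partial\Delta$.

Call the eight triangles over $q_1q_2$ \emph{main}. For these, let $U_i$ map $q_3$ to $p$, and map $q_1q_2$ onto the base of $\Delta_i$ preserving its direction. For the other four, let $U_i$ map $q_1q_2$ onto $m_1p$ or $m_2p$. No edge joins a vertex of $\Delta$ to the opposite side, so the $U_i$ are contractions in the norm with unit ball $\Delta-\Delta$.

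\emph{First surface.} Let $p$ be the midpoint of $m_1m_2$, and let $g(p)=1$. Put $s_i=3/4$ on the main triangles and $s_i=\eps'$ on the others, where $\eps'>0$ is small. Put $\ell(x,z)=y(x)$.

If \eqref{eq:deg} held, then $g(x)+\theta x$ would oscillate by $O(\eps'|\theta|)$ on the union of the four other triangles. This union contains $q_1,q_2,q_3$ and $p$. For small $\eps'$ we would get $\theta=0$, and then $g(p)=0$. So (H1) holds.

\emph{Second surface.} Let $p$ be close to $q_3$, and let $g(p)=\frac12-y(p)$. Then $g+y$ is constant on each edge $U_i(q_1q_2)$. Put
\[
s_i=(g+y)(U_i(q_3))-(g+y)(U_i(q_1))\in\{\pm\tfrac12\},\qquad\ell(x,z)=z+y(x).
\]
The main $B_i$ have eigenvalues $1/8$ and $y(p)$, and their only common eigenline is parallel to $q_1q_2$. The other four matrices move this line. So the $B_i$ are strongly irreducible, and (H2) holds.

\emph{The box dimension.} We have $\varphi^{9/4}(w)\ge|s_w||\det B_w|^{5/8}$. The sum of $|s_i||\det B_i|^{5/8}$ over the main triangles is $6\cdot2^{-5/2}$ for the first surface and $2^{1/8}y(p)^{5/8}$ for the second. Both exceed $1$, so $\dim_BG(f)=t_0\ge9/4$.

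\emph{The Hausdorff dimension.} For both surfaces, $\ell\circ W_i=\pm\ell/2+\text{const}$ for all $i$, and $\ell\circ W_i=\ell/2$ for the main $i$. Call a word of length $n$ regular if at most $\eta n$ of its letters are not main. Choose $\eta>0$ so small that the regular words of length $n$ give $O(2^{\eps n})$ different maps $\ell\circ W_w$. Consider the points having a coding all of whose long prefixes are regular. Their image under $\ell$ has Hausdorff dimension at most $\eps$, so they form a set of dimension at most $2+\eps$.

Every other point lies in $W_w(K)$ for infinitely many irregular $w$. Let $\delta$ be the largest $|\det A_i|$ among the four letters which are not main. As $\eps'\to0$, respectively $p\to q_3$, we have $\delta\to0$, while the norms $\|A_i\|$ stay bounded. Since $\Phi^{2+\eps}$ is submultiplicative and $\Phi^{2+\eps}(A_i)\le C|\det A_i|^\eps$,
\[
\sum_{w\text{ irregular}}\Phi^{2+\eps}(A_w)\le\sum_n(C\delta^{\eps\eta})^n<\infty
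\]
for small $\delta$. Cover each $W_w(K)$ by cubes of side $\|A_w^{-1}\|^{-1}$, as in \cite{Fa}. This shows that these points also form a set of dimension at most $2+\eps$.
\end{proof}

\section{Geronimo--Hardin surfaces}

\begin{proof}[Proof of Theorem~\ref{thm:GH}]
Suppose that (H1) fails for a vector $\theta$, and put $y_p=z_p+\theta p$ for each vertex $p$. Then there are constants $c_i'$ such that
\[
y_{U_i(q_j)}=s\,y_{q_j}+c_i'\quad\text{for }j=1,2,3.
\]
A vertex has the same colour in all triangles containing it. So triangles which share a vertex have the same $c_i'$, and hence all $c_i'$ are equal. It follows that $\max y_p-\min y_p\le|s|(\max y_p-\min y_p)$. Thus $y_p$ is constant and the data are coplanar, contrary to the assumption. So (H1) holds, and Theorem~\ref{thm:main} applies.

For the uniform triangulation, an affine change of coordinates makes $\Delta$ equilateral. The $U_i$ are then similarities of ratio $1/N$, so (H2) holds, and \eqref{eq:t0} gives the stated value.
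\end{proof}

\end{document}
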